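\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\title{Hypergraphs with few Berge paths between vertices:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Fq}{\mathbb{F}_q}

\begin{document}
\maketitle

\begin{abstract}
He and Tait proved that for fixed $k,r\ge 2$ and a large enough constant $t$, the largest $r$-uniform hypergraph on $n$ vertices with no Berge copy of the theta graph $\Theta_{k,t}$ has $\Theta(n^{1+1/k})$ hyperedges. We give a short, self-contained proof. Our argument for the lower bound, which includes Conlon's theorem as the case $r=2$, needs neither probability nor algebraic geometry. Its tools are Cramer's rule, a count of monomials, and the bound on the number of roots of a polynomial in one variable.
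\end{abstract}

\section{Introduction}

For a graph $F$, the {\em Tur\'an number} $\ex(n,F)$ is the largest size of an $F$-free graph on $n$ vertices. The Erd\H{o}s--Stone theorem determines it asymptotically unless $F$ is bipartite, and in the bipartite case even its order of magnitude is rarely known (see the survey \cite{FurediSimonovits}). Even cycles are a basic example. Bondy and Simonovits \cite{BondySimonovits} proved that $\ex(n,C_{2k})=O_k(n^{1+1/k})$, and the classical constructions match this for $k\in\{2,3,5\}$.

A $C_{2k}$ consists of two paths of length $k$ with the same ends, and more can be said when more paths are allowed. The {\em theta graph} $\Theta_{k,t}$ is the union of $t$ internally disjoint paths of length $k$ with the same two ends. In particular, $\Theta_{1,t}$ is the multigraph with $t$ parallel edges.

Following Gerbner and Palmer \cite{GerbnerPalmer}, a {\em Berge copy} of $F$ in a hypergraph $H$ assigns distinct vertices of $H$, called {\em core vertices}, to the vertices of $F$, and distinct hyperedges of $H$ to the edges of $F$, so that the hyperedge assigned to $uv$ contains the core vertices assigned to $u$ and $v$. We write $\ex_r(n,\Theta_{k,t}^B)$ for the largest number of hyperedges in an $r$-uniform hypergraph on $n$ vertices with no Berge copy of $\Theta_{k,t}$. For graphs, the even-cycle bound extends to every $t$.

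\begin{theorem}[Faudree and Simonovits \cite{FaudreeSimonovits}]\label{FS}
For all $k,t\ge 2$ we have $\ex(n,\Theta_{k,t})=O_{k,t}(n^{1+1/k})$.
\end{theorem}

He and Tait carried this bound over to all uniformities.

\begin{theorem}[He and Tait \cite{HeTait}]\label{upperbound}
For all $k,r\ge 2$ and $t\ge 1$ we have
\[
\ex_r(n,\Theta_{k,t}^B)=O_{k,r,t}(n^{1+1/k}).
\]
\end{theorem}

Using the random algebraic method of Bukh \cite{Bukh}, Conlon showed that the exponent in Theorem~\ref{FS} is correct once $t$ is large.

\begin{theorem}[Conlon \cite{Conlon}]\label{Conlon}
For each $k\ge 2$ there is a $t$ with $\ex(n,\Theta_{k,t})=\Omega_k(n^{1+1/k})$.
\end{theorem}

The same is true of Theorem~\ref{upperbound}.

\begin{theorem}[He and Tait \cite{HeTait}]\label{lowerbound}
For all $k,r\ge 2$ there is a $t$ with
\[
\ex_r(n,\Theta_{k,t}^B)=\Omega_{k,r}(n^{1+1/k}).
\]
\end{theorem}

We prove Theorems \ref{upperbound} and \ref{lowerbound}. A short deduction of Theorem~\ref{upperbound} from Theorem~\ref{FS} is already known \cite{GerbnerPalmer2,GMV,GMP}, and we reproduce it. Our contribution is an elementary proof of Theorem~\ref{lowerbound}, which does not use Theorem~\ref{Conlon}.

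The proofs of Theorems \ref{Conlon} and \ref{lowerbound} in \cite{Conlon,HeTait} analyze how paths can overlap, in order to bound a high moment of the number of paths between two vertices. They then apply a consequence of the Lang--Weil bound (see \cite{BukhConlon}): a variety of bounded complexity over $\Fq$ has either $O(1)$ or $\Omega(q)$ points. Xu, Zhang and Ge \cite{XZG} refined this method to obtain a dependence on $t$. A second approach takes generic polynomials and counts dimensions in the space of coefficients. It appears in work of Blagojevi\'c, Bukh and Karasev \cite{BKK} and of Bukh \cite{Bukh2} on complete bipartite graphs. The argument closest to ours is that of Yang \cite[Section 4]{Yang}, which treats powers of balanced rooted graphs, including theta graphs. Yang obtains a polynomial in the coefficients whose nonvanishing excludes the forbidden graph, by means of generic points, transcendence degree, a uniform bound on the fibers of a quasi-finite morphism, and Chevalley's theorem.

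We use the same kind of dimension count, but draw the conclusion from it directly. Our hyperedges are labeled by field elements, and their vertices are values of polynomials whose coefficients have $N$ coordinates in total. In a Berge theta graph with $s>2k$ paths, these $N$ coordinates and the labels of the $s$ first hyperedges are rational functions of at most $N+2k$ parameters. They therefore satisfy a polynomial relation of bounded degree. A theta graph with many more paths would force this relation to hold on a large grid of labels, which is impossible for suitable coefficients. Overlapping paths never arise, and the labels also give the number of hyperedges.

Section~\ref{sec:upper} proves Theorem~\ref{upperbound}. Section~\ref{sec:prelim} defines our hypergraphs, and Section~\ref{sec:lower} proves Theorem~\ref{lowerbound}. The earlier proofs of Theorem~\ref{upperbound} quote Theorem~\ref{FS}. So that nothing has to be quoted here, we prove it in the appendix.

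\section{Proof of Theorem \ref{upperbound}}\label{sec:upper}

We may assume that $t\ge2$, so Theorem~\ref{upperbound} follows from Theorem~\ref{FS} and the next lemma. The first half of its proof is due to Gerbner and Palmer \cite{GerbnerPalmer2}, and the second half follows \cite{GMV,GMP}.

\begin{lemma}[Reduction Lemma]
For $k,r,t\ge2$ we have $\ex_r(n,\Theta_{k,t}^B)\le (1+2^{kt+1})\ex(n,\Theta_{k,t})$.
\end{lemma}

\begin{proof}
Let $H$ be an $r$-uniform hypergraph with no Berge $\Theta_{k,t}$. Let each hyperedge in turn claim one unclaimed pair of its vertices, if it has such a pair. The claimed pairs form a $\Theta_{k,t}$-free graph $G$, and every hyperedge that claims nothing is an $r$-clique of $G$.

Deleting one end of $\Theta_{k,t}$ leaves a tree $T$ on fewer than $kt$ vertices, and no neighborhood $N_G(v)$ contains $T$. Since $T$ embeds greedily in any graph of minimum degree at least $kt$, we can order $N_G(v)$ so that each of its vertices has fewer than $kt$ later neighbors. A clique in $N_G(v)$ consists of its first vertex and some later neighbors of that vertex. Thus $v$ lies in at most $2^{kt}\deg v$ cliques of size $r$. Summing over $v$ gives $e(H)\le e(G)+2^{kt+1}e(G)$.
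\end{proof}

\section{Preliminaries for Theorem \ref{lowerbound}}\label{sec:prelim}

We need two standard facts about polynomials over an arbitrary field $K$. The first is \cite[Lemma 2.1]{Alon}, stated for total degree.

\begin{lemma}\label{grid}
A nonzero polynomial in $M$ variables of degree at most $D$ cannot vanish on all of $S_1\times\cdots\times S_M$ if each $S_i\subseteq K$ has more than $D$ elements.
\end{lemma}

\begin{proof}
Regard it as a polynomial in the last variable. By induction we can choose the other variables so that some coefficient is nonzero. At most $D$ values of the last variable are then roots.
\end{proof}

The second is the usual counting proof that $M$ rational functions of fewer than $M$ variables are algebraically dependent. It is a weak form of Perron's theorem. What matters is that the degree of the relation does not depend on $K$.

\begin{lemma}\label{dependence}
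For all $M,d\ge1$ there is a constant $D_0(M,d)$ with the following property. If $g_0,\dots,g_M$ are polynomials over $K$ of degree at most $d$ in fewer than $M$ variables, then some nonzero polynomial $P$ over $K$ of degree at most $D_0(M,d)$ satisfies
\[
P(g_1/g_0,\dots,g_M/g_0)=0
\]
at every point where $g_0\ne0$.
\end{lemma}

\begin{proof}
Let $L=(Md)^{M-1}+1$. The polynomials $P$ in $M$ variables with degree less than $L$ in each variable form a space of dimension $L^M$. The linear map
\[
P\longmapsto g_0^{M(L-1)}\,P(g_1/g_0,\dots,g_M/g_0)
\]
sends them to polynomials of degree less than $MdL$ in at most $M-1$ variables. These form a space of dimension at most $(MdL)^{M-1}<L^M$. So the map has a nonzero kernel, and we may take $D_0=ML$.
\end{proof}

We now describe the construction. Like the evasive sets of Sudakov and Tomon \cite{SudakovTomon}, it is the image of a polynomial map. Fix $k,r\ge2$ and put
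\[
m=(2k+1)\,k!,\qquad N=(k+1)rm.
\]
Let $q$ be a prime power and let $K=\mathbb{F}_{q^{k+1}}$. Fix a basis of $K$ over $\Fq$, so that each element of $K$ has $k+1$ coordinates. Let $V_1,\dots,V_r$ be disjoint copies of the quotient vector space $K/\Fq$, which has dimension $k$ over $\Fq$.

Let $f=(f_1,\dots,f_r)$ be a tuple of polynomials in one variable over $K$, each of degree less than $m$. By listing the coordinates of all the coefficients, we identify $f$ with a vector in $\Fq^N$. The hypergraph $H_f$ has vertex set $V_1\cup\dots\cup V_r$, and for each $z\in K$ it has the hyperedge
\[
\{f_1(z)+\Fq,\ \dots,\ f_r(z)+\Fq\},
\]
whose $i$th vertex is taken in $V_i$. We call $z$ the {\em label} of this hyperedge. For now, hyperedges with different labels count as distinct even if they are equal as sets. Thus $H_f$ has $rq^k$ vertices and exactly $q^{k+1}$ hyperedges.

Let $E$ be a set of size $m$. For $z=(z_e)_{e\in E}\in K^E$, consider the evaluation map
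\[
A_z: f\longmapsto \bigl(f_i(z_e)\bigr)_{i\in[r],\,e\in E}.
\]
It is $\Fq$-linear, and in coordinates it is an $N\times N$ matrix.

\begin{lemma}\label{interpolation}
The entries of $A_z$ are polynomials of degree less than $m$ in the coordinates of $z$. If the $z_e$ are distinct, then $\det A_z\ne0$.
\end{lemma}

\begin{proof}
Each nonzero entry is a coordinate of some $\beta z_e^j$, where $\beta$ is a basis element and $j<m$. As multiplication in $K$ is bilinear over $\Fq$, this is a polynomial of degree at most $j$ in the coordinates of $z_e$. If the $z_e$ are distinct and $A_zf=0$, then each $f_i$ has $m$ roots and degree less than $m$, so $f=0$.
\end{proof}

\section{Proof of Theorem \ref{lowerbound}}\label{sec:lower}

We exclude theta graphs of all lengths $\ell\le k$ at once. The case $\ell=1$ will take care of repeated hyperedges. By the choice of $m$, for each such $\ell$ the number $s=m/\ell$ is an integer greater than $2k$.

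\begin{claim}\label{relation}
There is a constant $D$, depending only on $k$ and $r$, such that the following holds. For $1\le\ell\le k$ and $s=m/\ell$, there is a nonzero polynomial $P_\ell\in K[X_1,\dots,X_N,Z_1,\dots,Z_s]$ of degree at most $D$ such that
\[
P_\ell(f,a_1,\dots,a_s)=0
\]
whenever $f\in\Fq^N$ and $a_1,\dots,a_s$ are the labels of the first hyperedges of the $s$ paths of a Berge $\Theta_{\ell,s}$ in $H_f$.
\end{claim}

\begin{proof}
The graph $\Theta_{\ell,s}$ has $m$ edges and $m-s+2$ vertices. Let $E$ be its edge set. Direct its paths from one end to the other, and let $e_1,\dots,e_s$ be their first edges.

The {\em type} of a Berge copy is the map $\chi:V(\Theta_{\ell,s})\to[r]$ recording which part contains each core vertex. It is a proper coloring, because a hyperedge has just one vertex in each part. There are at most $r^m$ types, so it is enough to find a polynomial for each type and take the product. Fix a type $\chi$.

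Let $U$ be the $\Fq$-space of arrays $w=(w_{i,e})\in K^{[r]\times E}$ such that, for each vertex $u$ of $\Theta_{\ell,s}$, the entries $w_{\chi(u),e}$ with $e\ni u$ are all equal in $K/\Fq$. The condition at $u$ has codimension $k(\deg u-1)$. Since $\chi$ is proper, the conditions at different vertices involve disjoint sets of entries. Hence
\[
\dim U=N-k\sum_u(\deg u-1)=N-k(m+s-2).
\]

Now take any $f$ and any Berge copy of type $\chi$ in $H_f$. Let $z=(z_e)_{e\in E}$ list the labels of its hyperedges, and put $w=A_zf$. For every $e\ni u$, the coset $w_{\chi(u),e}+\Fq$ is the core vertex assigned to $u$, so $w\in U$. The labels are distinct, so Lemma~\ref{interpolation} and Cramer's rule give $\det A_z\ne0$ and
\begin{equation}\label{cramer}
f=\frac{\adj(A_z)\,w}{\det A_z},\qquad\quad z_{e_j}=\frac{z_{e_j}\det A_z}{\det A_z}\quad(1\le j\le s).
\end{equation}
Take as variables the coordinates of $z$ and the coordinates of $w$ in a fixed basis of $U$. Since $m=\ell s\le ks$, the number of variables is
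\[
(k+1)m+\dim U=N+2k+(m-ks)\le N+2k<N+s.
\]
Each $z_e$ is a linear form in these variables with coefficients in $K$. So \eqref{cramer} expresses the $N$ coordinates of $f$ and the $s$ labels $z_{e_j}$ as $N+s$ ratios of polynomials over $K$ with the common denominator $\det A_z$. These polynomials have degree at most $Nm$, and they depend neither on $f$ nor on the copy. Lemma~\ref{dependence} gives the required relation, of degree at most $D_0(N+s,Nm)$.
\end{proof}

Set $t=m(D+1)$, which depends only on $k$ and $r$.

\begin{claim}\label{free}
If $q>kD$, then there is an $f$ such that $H_f$ contains no Berge $\Theta_{\ell,t}$ for any $1\le\ell\le k$.
\end{claim}

\begin{proof}
View $P_\ell$ as a polynomial in $Z$, and let $Q_\ell\in K[X_1,\dots,X_N]$ be one of its nonzero coefficients. The product $Q_1\cdots Q_k$ is nonzero and has degree at most $kD<q$. By Lemma~\ref{grid}, it is nonzero at some $f\in\Fq^N$. For this $f$, each $P_\ell(f,Z)$ is a nonzero polynomial in $Z$ of degree at most $D$.

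Suppose that $H_f$ contains a Berge $\Theta_{\ell,t}$, and let $s=m/\ell$. Choose $s$ disjoint groups of $D+1$ of its paths. Let $S_j$ be the set of labels of the first hyperedges of the paths in the $j$th group, so that $|S_j|=D+1$. Any choice of one path from each group is a Berge $\Theta_{\ell,s}$. By Claim~\ref{relation}, $P_\ell(f,Z)$ vanishes on $S_1\times\cdots\times S_s$, contradicting Lemma~\ref{grid}.
\end{proof}

Given a large $n$, let $q$ be the largest power of $2$ with $rq^k\le n$. Then $q>\frac12(n/r)^{1/k}>kD$, and we take $f$ from Claim~\ref{free}. By the case $\ell=1$, no $r$-set occurs as a hyperedge of $H_f$ with $t$ different labels. Keep one copy of each hyperedge and add isolated vertices. The result is an $r$-uniform hypergraph on $n$ vertices with no Berge $\Theta_{k,t}$ and with at least
\[
q^{k+1}/t=\Omega_{k,r}(n^{1+1/k})
\]
hyperedges. This proves Theorem~\ref{lowerbound}. \qed

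\section{Conclusion}

Theorems \ref{upperbound} and \ref{lowerbound} together give $\ex_r(n,\Theta_{k,t}^B)=\Theta(n^{1+1/k})$ for every fixed $t$ that is large in terms of $k$ and $r$.

The argument of He and Tait bounds the number of all Berge paths of length $k$ between two vertices, disjoint or not. Our hypergraphs have this property too. For each $\ell\le k$, two vertices are joined by at most $C_\ell$ Berge paths of length $\ell$, where $C_1=t$ and $C_\ell=rkt\sum_{i=1}^{\ell-1}C_iC_{\ell-i}$. To see this for $\ell\ge2$, take a maximal family of such paths that forms a Berge theta graph. By Claim~\ref{free}, its hyperedges cover a set $S$ of at most $rkt$ vertices. Every Berge path of length $\ell$ between the two vertices shares a hyperedge or an internal core vertex with the family. In either case it has an internal core vertex in $S$, where we split it and apply induction.

The price of the elementary proof lies in the constants. The value of $t$ is effective but very large, and the constant in the lower bound is very small. It would be interesting to know whether the relation in Claim~\ref{relation} can be chosen with much smaller degree. Our $t$ also grows with $r$, so the question of He and Tait about the true dependence on the uniformity is not addressed here.

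\appendix
\section{Proof of Theorem \ref{FS}}

We use the admissible and good paths of Conlon, Janzer and Lee \cite{CJL}. Put $b=kt\ge|V(\Theta_{k,t})|$. A graph with $n$ vertices and at least $\delta n$ edges has a subgraph of minimum degree at least $\delta$. So let $G$ be a $\Theta_{k,t}$-free graph on at most $n$ vertices with minimum degree at least $\delta$, where $\delta\ge k$ is an integer. We must show that $\delta=O_{k,t}(n^{1/k})$.

For each vertex, choose $\delta$ of its neighbors as its {\em successors}. We count only those paths in which each vertex is followed by one of its successors. For $\ell\le k$, between $(\delta-k)^\ell$ and $\delta^\ell$ such paths of length $\ell$ start at any given vertex.

Let $L_1=1$ and $L_\ell=2bkL_{\ell-1}^2$. Every path of length $1$ is {\em good}. A path of length $\ell\ge2$ from $x$ to $y$ is {\em admissible} if all its proper subpaths of positive length are good. It is then {\em good} if there are at most $L_\ell$ admissible paths of length $\ell$ from $x$ to $y$, and {\em heavy} otherwise.

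\begin{claim}\label{heavy}
For $2\le\ell\le k$, at most $2bL_{\ell-1}\delta^{\ell-1}$ heavy paths of length $\ell$ start at any vertex $x$.
\end{claim}

\begin{proof}
Let $Y$ be the set of last vertices of these paths and $W$ the set of their penultimate vertices, so that $|W|\le\delta^{\ell-1}$. Their last edges form a bipartite graph $B$ between disjoint copies of $W$ and $Y$. For $y\in Y$, more than $L_\ell$ of the paths end at $y$, and any given vertex is internal to at most $\sum_{i=1}^{\ell-1}L_iL_{\ell-i}\le kL_{\ell-1}^2$ of these. Therefore
\begin{itemize}
\item[$(*)$] given $y\in Y$ and at most $2b$ vertices, some heavy path of length $\ell$ from $x$ to $y$ has none of these vertices in its interior.
\end{itemize}
In particular each $y\in Y$ has more than $2b$ neighbors in $B$, so $e(B)\ge2b|Y|$.

Suppose that $e(B)>b(|W|+|Y|)$. Then $B$ has a subgraph of minimum degree greater than $b$. In it, greedily grow $t$ paths of length $k-\ell$, ignoring successors, that share their first vertex and otherwise use distinct vertices of $G$. Start on the side that makes them end in $Y$. (When $\ell=k$, this is just one vertex of $Y$.) None of their vertices is $x$. By $(*)$, we can join $x$ to their ends one at a time, by paths of length $\ell$ whose interiors avoid every vertex used so far. This produces a $\Theta_{k,t}$, a contradiction.

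Hence $e(B)\le b|W|+e(B)/2$, and so $e(B)\le2b\delta^{\ell-1}$. Each edge of $B$ is the last edge of at most $L_{\ell-1}$ of our paths, because the preceding part of such a path is good.
\end{proof}

If a path of length $k$ is not good, then a shortest subpath of it that is not good is heavy. This subpath has at most $k^2$ possible positions. By Claim~\ref{heavy}, at most $2bk^2L_k\delta^{k-1}$ paths of length $k$ from a given vertex are not good, while at most $L_kn$ are good. Thus
\[
(\delta-k)^k\le L_kn+2bk^2L_k\delta^{k-1},
\]
which gives $\delta=O_{k,t}(n^{1/k})$. \qed

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon. Combinatorial Nullstellensatz. {\em Combin. Probab. Comput.}, 8:7--29, 1999.

\bibitem{BKK} P. V. M. Blagojevi\'c, B. Bukh, and R. Karasev. Tur\'an numbers for $K_{s,t}$-free graphs: topological obstructions and algebraic constructions. {\em Israel J. Math.}, 197:199--214, 2013.

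\bibitem{BondySimonovits} J. A. Bondy and M. Simonovits. Cycles of even length in graphs. {\em J. Combin. Theory Ser. B}, 16:97--105, 1974.

\bibitem{Bukh} B. Bukh. Random algebraic construction of extremal graphs. {\em Bull. Lond. Math. Soc.}, 47:939--945, 2015.

\bibitem{Bukh2} B. Bukh. Extremal graphs without exponentially small bicliques. {\em Duke Math. J.}, 173, 2024.

\bibitem{BukhConlon} B. Bukh and D. Conlon. Rational exponents in extremal graph theory. {\em J. Eur. Math. Soc.}, 20:1747--1757, 2018.

\bibitem{Conlon} D. Conlon. Graphs with few paths of prescribed length between any two vertices. {\em Bull. Lond. Math. Soc.}, 51:1015--1021, 2019.

\bibitem{CJL} D. Conlon, O. Janzer, and J. Lee. More on the extremal number of subdivisions. {\em Combinatorica}, 41:465--494, 2021.

\bibitem{FaudreeSimonovits} R. J. Faudree and M. Simonovits. On a class of degenerate extremal graph problems. {\em Combinatorica}, 3:83--93, 1983.

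\bibitem{FurediSimonovits} Z. F\"uredi and M. Simonovits. The history of degenerate (bipartite) extremal graph problems. arXiv:1306.5167.

\bibitem{GMP} D. Gerbner, A. Methuku, and C. Palmer. General lemmas for Berge-Tur\'an hypergraph problems. arXiv:1808.10842.

\bibitem{GMV} D. Gerbner, A. Methuku, and M. Vizer. Asymptotics for the Tur\'an number of Berge-$K_{2,t}$. arXiv:1705.04134.

\bibitem{GerbnerPalmer} D. Gerbner and C. Palmer. Extremal results for Berge hypergraphs. {\em SIAM J. Discrete Math.}, 31:2314--2327, 2017.

\bibitem{GerbnerPalmer2} D. Gerbner and C. Palmer. Counting copies of a fixed subgraph in $F$-free graphs. {\em European J. Combin.}, 82, 2019.

\bibitem{HeTait} Z. He and M. Tait. Hypergraphs with few Berge paths of fixed length between vertices. arXiv:1807.10177.

\bibitem{SudakovTomon} B. Sudakov and I. Tomon. Evasive sets, covering by subspaces, and point-hyperplane incidences. arXiv:2207.13077.

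\bibitem{XZG} Z. Xu, T. Zhang, and G. Ge. Some tight lower bounds for Tur\'an problems via constructions of multi-hypergraphs. arXiv:1907.11909.

\bibitem{Yang} Y. Yang. Single-graph rational exponents in mixed multicolour Ramsey theory. arXiv:2610.26061.

\end{thebibliography}

\end{document}
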